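\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\db}{\overline\partial_b}

\numberwithin{equation}{section}

\begin{document}
\title[Laminations and the Cauchy transform]
{Solving $\overline\partial_b$ on compact laminations with the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V20, 32W10}

\begin{abstract}
Let $L$ be a positive CR line bundle over a compact Riemann surface lamination.
Forn\ae ss and Wold proved that if the leaves are hyperbolic, then for some $s$
the equation $\db u=v$ has a continuous solution for every continuous
$(0,1)$-form $v$ with coefficients in $L^{\otimes s}$. We give a short proof
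based on Taylor's formula, the Cauchy transform on a disc and a geometric
series. The leaves need not be hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

On a space laminated by Riemann surfaces, the tangential Cauchy--Riemann
equation $\db u=v$ is a family of $\overline\partial$-equations in one variable,
one for each leaf. Inside a flow box the Cauchy transform solves all of them at
once, and the solution is continuous across the plaques. The global problem is
harder: a leaf may return to a flow box infinitely often, and solutions chosen
leaf by leaf need not fit together continuously. Forn\ae ss and Wold
\cite[Theorem 1.1]{FW} showed that on a compact lamination with hyperbolic
leaves, continuous solutions exist in a suitable power of a positive line
bundle. We give an elementary proof of their theorem, in a stronger form:

\begin{theorem}\label{main}
Let $L$ be a CR line bundle with a positive metric over a compact Riemann
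surface lamination $X$. There is an $s_0\in\mathbb N$ such that the following
holds for all integers $s\geq s_0$. If $v$ is a continuous $(0,1)$-form with
coefficients in $L^{\otimes s}$, then $\db u=v$ for some continuous section $u$
of $L^{\otimes s}$. The solution is given by a linear operator which is bounded
in the sup-norms.
\end{theorem}

The proof in \cite{FW} takes place on the universal covers of the leaves. It
combines the continuity of the leafwise Kobayashi metric (Candel \cite{Candel}),
H\"ormander's $L^2$-estimates, a stability theorem for minimal solutions under
changes of weight, and a summation over discrete subsets of the disc. The
problem is taken up again in Aarset's thesis \cite{Aarset}, in the framework of
bounded geometry.

We use none of these tools, and we never follow a leaf out of a flow box. We
split $v$ into finitely many pieces, solve for each piece by the Cauchy
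transform, and cut off. Positivity lets us do this in a frame of $L$ which has
length greater than $1$ where the piece is supported, and at most $\theta<1$
where we cut off. In $L^{\otimes s}$ the error caused by the cut-off is then
$O(\theta^s)$, and iteration removes it.

The ingredients are well known. The frame is the usual local model for peak
sections, as in Tian \cite{Tian}; see Deroin \cite{Deroin} for constructions of
holomorphic sections on laminations. The closest precedent that we know for our
integral operator is the work of Ortega-Cerd\`a \cite{OC}, who builds explicit
solutions of $\overline\partial$ in one variable from holomorphic functions with
prescribed growth; see also the weighted kernels of Berndtsson and Andersson
\cite{BA}. Correcting an approximate inverse by a Neumann series is classical.
Our contribution is the observation that finitely many local frames, fixed
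independently of $s$, suffice, so that transversal continuity needs no separate
argument.

The same construction gives transversal smoothness of any finite order:

\begin{theorem}\label{smooth}
Assume in addition that $X$ and $L$ are of class $\mathcal C^k$, where
$1\leq k<\infty$. There is an $s_k\in\mathbb N$ such that for $s\geq s_k$ the
section $u$ may be chosen of class $\mathcal C^k$ whenever $v$ is of class
$\mathcal C^k$.
\end{theorem}

A $\mathcal C^1$ result for suspensions, which also allows singular metrics, is
proved in \cite[Theorem 5.1]{FW}. On smooth foliated manifolds, regularity of
finite order in high powers of $L$ goes back to Ohsawa and Sibony \cite{OS}; see
also \cite{Ohsawa} and \cite{HM}. These papers use $L^2$ or microlocal methods,
and they allow leaves of any dimension.

The paper is arranged as follows. In Section 2 we recall the definitions and
construct the frames. In Section 3 we record what we need about the Cauchy
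transform. Theorem \ref{main} is proved in Section 4, and Theorem \ref{smooth}
in Section 5.

\section{Laminations and positive line bundles}

We work in the setting of \cite[Section 2]{FW}. A compact Riemann surface
lamination is a compact Hausdorff space $X$ covered by \emph{flow boxes}. These
are open sets $U$ with homeomorphisms $(z,t):U\rightarrow\mathbb D\times T$,
where $\mathbb D$ is the unit disc and $T$ is metrizable, such that the changes
of coordinates are locally of the form $(z,t)\mapsto(z'(z,t),t'(t))$ with $z'$
holomorphic in $z$. We identify $U$ with $\mathbb D\times T$ and call the discs
$\mathbb D\times\{t\}$ \emph{plaques}. The product of a smaller disc and an open
subset of $T$ is again a flow box, after an affine change of $z$. By Cauchy's
formula $\partial z'/\partial z$ is continuous in $(z,t)$, so the forms
$d\overline z$ are local frames of a continuous line bundle
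$\Lambda^{0,1}\rightarrow X$.

A function is \emph{CR} if it is continuous, and holomorphic on plaques. A
\emph{CR line bundle} $L$ is given by CR transition functions, and a \emph{CR
frame} is a local CR section without zeros. A metric $\sigma$ on $L$ assigns to
each CR frame $\xi$ a length, $|\xi|^2=e^{-\sigma_\xi}$, where the weight
$\sigma_\xi$ is continuous, and smooth on plaques. The metric is \emph{positive}
if $\partial^2\sigma_\xi/\partial z\partial\overline z>0$.

A continuous $(0,1)$-form with coefficients in $L^{\otimes s}$ is a continuous
section of $\Lambda^{0,1}\otimes L^{\otimes s}$. If locally $u=f\,\xi^s$ and
$v=g\,d\overline z\otimes\xi^s$ with $f$ and $g$ continuous, then $\db u=v$
means that $\partial f/\partial\overline z=g$ in the sense of distributions on
every plaque. This condition is local, and independent of the coordinates and of
the CR frame $\xi$.

\begin{definition}
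We let $A:=\{z\in\mathbb C:\frac12\leq|z|\leq\frac34\}$, and we fix a smooth
function $\chi$ on $\mathbb D$ with $\chi=1$ for $|z|\leq\frac12$ and $\chi=0$
for $|z|\geq\frac34$. Thus $\overline\partial\chi$ vanishes outside $A$.
\end{definition}

Positivity is used only in the following lemma.

\begin{lemma}\label{frame}
Let $L$ have a positive metric, and let $p\in X$. There exist a flow box
$U=\mathbb D\times T$ containing $p$ with $z(p)=0$, a CR frame $\xi$ of $L$ over
$U$, and a number $0<\theta<1$, such that
$$
|\xi(p)|>1\qquad\text{and}\qquad|\xi|\leq\theta\ \text{ on }A\times T.
$$
\end{lemma}

\begin{proof}
Take a flow box in which $p=(0,t_0)$ and over which $L$ has a CR frame $\xi_0$.
By Taylor's formula on the plaque through $p$,
$$
\sigma_{\xi_0}(z,t_0)=2\operatorname{Re}h(z)+c|z|^2+o(|z|^2),
$$
where $h$ is a holomorphic polynomial of degree at most two, and
$c=(\partial^2\sigma_{\xi_0}/\partial z\partial\overline z)(p)>0$. The CR frame
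$\xi_1:=e^{h(z)}\xi_0$ therefore satisfies
$$
|\xi_1(z,t_0)|^2=e^{-c|z|^2+o(|z|^2)}.
$$
So $|\xi_1(p)|=1$, and after shrinking and rescaling the disc we have
$|\xi_1(z,t_0)|<1$ for $0<|z|<1$. Choose $0<\theta<1$ such that
$|\xi_1|<\theta^2$ on $A\times\{t_0\}$. Since $|\xi_1|$ is continuous and $A$ is
compact, this inequality holds on $A\times T$ once $T$ is replaced by a small
open neighborhood of $t_0$. Put $\xi:=\xi_1/\theta$.
\end{proof}

\section{The Cauchy transform on families of discs}

Let $g$ be a continuous function with compact support in $\mathbb D\times T$,
extended by zero to $\mathbb C\times T$, and let $dV$ denote Lebesgue measure.
For $(z,t)\in\mathbb D\times T$ we put
\begin{equation}\label{transform}
Pg(z,t):=\frac1\pi\iint_{\mathbb D}\frac{g(\zeta,t)}{z-\zeta}\,dV(\zeta)
=\frac1\pi\iint_{|\zeta|<2}\frac{g(z-\zeta,t)}{\zeta}\,dV(\zeta).
\end{equation}

\begin{lemma}\label{cauchy}
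The function $Pg$ is continuous on $\mathbb D\times T$, and
\begin{itemize}
\item[i)] $|Pg|\leq4\sup|g|$,
\item[ii)] $\partial(Pg)/\partial\overline z=g$ in the sense of distributions on
every plaque, and
\item[iii)] $Pg$ vanishes on every plaque on which $g$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\frac1\pi\iint_{|\zeta|<2}|\zeta|^{-1}dV=4$. This gives i), and it
gives continuity by dominated convergence in the second integral in
\eqref{transform}. Claim ii) is the classical fact that $1/(\pi z)$ is a
fundamental solution of $\partial/\partial\overline z$ (see
\cite[Section 3.1]{Hormander}), and iii) is clear.
\end{proof}

\section{Proof of the Main Theorem}

By Lemma \ref{frame} and compactness there are flow boxes
$(z_j,t_j):U_j\rightarrow\mathbb D\times T_j$ with CR frames $\xi_j$, for
$j=1,\dots,m$, and a number $0<\theta<1$, such that
\begin{itemize}
\item[a.] the open sets
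$V_j:=\{x\in U_j:|z_j(x)|<\frac12,\ |\xi_j(x)|>1\}$ cover $X$, and
\item[b.] $|\xi_j|\leq\theta$ on $A\times T_j$.
\end{itemize}
Choose a continuous partition of unity $\{\rho_j\}$ on $X$ with
$\supp\rho_j\subset V_j$, and a continuous hermitian metric on $\Lambda^{0,1}$.
Put $\chi_j:=\chi\circ z_j$ and
$$
K_j:=\{|z_j|\leq\tfrac34\}\times t_j(\supp\rho_j).
$$
This is a compact subset of $U_j$ containing $\supp\rho_j$. Hence there is a
constant $M$ such that
\begin{itemize}
\item[c.] $|d\overline z_j|\geq1/M$ and $|\db\chi_j|\leq M$ on $K_j$, for all
$j$.
\end{itemize}
None of these choices depends on $s$.

Let $B_s$ be the Banach space of continuous sections of
$\Lambda^{0,1}\otimes L^{\otimes s}$, with the norm $\|v\|:=\sup_X|v|$ given by
the product metric. For $v\in B_s$ write
\begin{equation}\label{pieces}
\rho_jv=v_j\,d\overline z_j\otimes\xi_j^s\qquad\text{on }U_j.
\end{equation}
The function $v_j$ is continuous and is supported in $\supp\rho_j$, where
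$|\xi_j|>1$. So $|v_j|\leq M\|v\|$ by c., and Lemma \ref{cauchy} gives
\begin{equation}\label{bound}
|Pv_j|\leq4M\|v\|\qquad\text{on }U_j,
\end{equation}
where $P$ is taken in the coordinates $(z_j,t_j)$. We define
$$
Sv:=\sum_{j=1}^m(Pv_j)\,\chi_j\,\xi_j^s,\qquad
Rv:=\sum_{j=1}^m(Pv_j)\,\db\chi_j\otimes\xi_j^s.
$$
By Lemma \ref{cauchy} the $j$-th term of each sum is continuous on $U_j$ and
vanishes outside the compact set $K_j$, and we extend it by zero to $X$. Thus
$Sv$ is a continuous section of $L^{\otimes s}$, we have $Rv\in B_s$, and both
depend linearly on $v$. Since $\chi_j=1$ on $\supp\rho_j$, the product rule and
Lemma \ref{cauchy} ii) give
\begin{equation}\label{approx}
\db Sv=\sum_{j=1}^m\chi_j\rho_jv+Rv=v+Rv.
\end{equation}

The $j$-th term of $Rv$ vanishes outside $K_j\cap(A\times T_j)$. So b., c.\ and
\eqref{bound} give
$$
\|Rv\|\leq4mM^2\theta^s\|v\|.
$$
Choose $s_0$ such that $4mM^2\theta^{s_0}\leq\frac12$, and let $s\geq s_0$. Then
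the series
\begin{equation}\label{series}
w:=v-Rv+R^2v-R^3v+\cdots
\end{equation}
converges in $B_s$, with $w+Rw=v$ and $\|w\|\leq2\|v\|$. The section $u:=Sw$ is
continuous, and \eqref{approx} applied to $w$ gives
$$
\db u=w+Rw=v.
$$
The map $v\mapsto u$ is linear. It is bounded by \eqref{bound}, because
$|\chi_j\xi_j^s|$ is bounded on $K_j$. \hfill$\square$

\begin{remark}
Our $s_0$ is expressed in terms of a finite cover of $X$. For hyperbolic leaves
the proof in \cite{FW} yields a different admissible exponent, expressed in
terms of a lower bound for the curvature of $L$ relative to the Poincar\'e
metric. We do not compare the two.
\end{remark}

\section{Proof of Theorem \ref{smooth}}

That $X$ and $L$ are of class $\mathcal C^k$ means that the spaces $T$ are open
subsets of some $\mathbb R^d$, and that the changes of coordinates and the
transition functions are $\mathcal C^k$. By Cauchy's formula
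$\partial z'/\partial z$ is then also $\mathcal C^k$, so $\Lambda^{0,1}$ is a
$\mathcal C^k$ bundle. If the frame $\xi_0$ in the proof of Lemma \ref{frame} is
$\mathcal C^k$, then so is $\xi$. We may therefore carry out the construction of
Section 4 with $\xi_j$ and $\rho_j$ of class $\mathcal C^k$.

For a form $v\in B_s$ of class $\mathcal C^k$, with $v_j$ as in \eqref{pieces},
put
$$
\|v\|_k:=\max_j\,\max_{|\gamma|\leq k}\,\sup_{U_j}|D^\gamma v_j|,
$$
where the derivatives of $v_j$ are taken in the coordinates $(z_j,t_j)$. Since
$v=\sum_j\rho_jv$, this norm is equivalent, for each fixed $s$, to any usual
$\mathcal C^k$-norm, and so it is complete. Differentiating the second integral
in \eqref{transform} we see that $Pv_j$ is $\mathcal C^k$, and that
\begin{equation}\label{boundk}
|D^\gamma Pv_j|=|PD^\gamma v_j|\leq4\|v\|_k\qquad\text{for }|\gamma|\leq k.
\end{equation}
In particular $Sv$ and $Rv$ are $\mathcal C^k$.

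On $U_i\cap U_j$ write $\xi_j=f_{ij}\xi_i$ and
$\rho_i\db\chi_j=a_{ij}\,d\overline z_i$. The functions $f_{ij}$ and $a_{ij}$
are $\mathcal C^k$ and independent of $s$, and
$$
(Rv)_i=\sum_{j=1}^m a_{ij}\,f_{ij}^s\,Pv_j.
$$
Here the $j$-th term vanishes outside the compact set
$$
K_{ij}:=\supp\rho_i\cap K_j\cap(A\times T_j)\subset U_i\cap U_j,
$$
on which $|f_{ij}|=|\xi_j|/|\xi_i|\leq\theta$. So for $s\geq k$ the derivatives
of $f_{ij}^s$ of order at most $k$ are $O(s^k\theta^{s-k})$ on $K_{ij}$. By
\eqref{boundk}, the product rule and the chain rule we get
$$
\|Rv\|_k\leq Cs^k\theta^{s-k}\|v\|_k,
$$
with $C$ independent of $s$ and $v$. Choose $s_k\geq\max\{s_0,k\}$ such that
$Cs^k\theta^{s-k}\leq\frac12$ for all $s\geq s_k$. For such $s$ the series
\eqref{series} converges in the norm $\|\cdot\|_k$, and so $w$ and $u=Sw$ are
$\mathcal C^k$. \hfill$\square$

\begin{thebibliography}{11}

\bibitem{Aarset} Aarset, Christian;
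On solving the $\overline\partial$-equation on laminations of Riemann surfaces.
Master's thesis, University of Oslo, 2013.

\bibitem{BA} Berndtsson, Bo; Andersson, Mats;
Henkin--Ramirez formulas with weight factors.
\textit{Ann. Inst. Fourier} \textbf{32} (1982), no. 3, 91--110.

\bibitem{Candel} Candel, Alberto;
Uniformization of surface laminations.
\textit{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{26} (1993), no. 4, 489--516.

\bibitem{Deroin} Deroin, Bertrand;
Laminations dans les espaces projectifs complexes.
\textit{J. Inst. Math. Jussieu} \textbf{7} (2008), no. 1, 67--91.

\bibitem{FW} Forn\ae ss, John Erik; Wold, Erlend Forn\ae ss;
Solving $\overline\partial_b$ on hyperbolic laminations.
arXiv:1108.2286, 2011.

\bibitem{Hormander} H\"ormander, Lars;
\textit{The analysis of linear partial differential operators I.}
Springer, Berlin, 1983.

\bibitem{HM} Hsiao, Chin-Yu; Marinescu, George;
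Szeg\H{o} kernel asymptotics and Kodaira embedding theorems of Levi-flat CR
manifolds. arXiv:1502.01642.

\bibitem{Ohsawa} Ohsawa, Takeo;
On projectively embeddable complex-foliated structures.
\textit{Publ. Res. Inst. Math. Sci.} \textbf{48} (2012), no. 3, 735--747.

\bibitem{OS} Ohsawa, Takeo; Sibony, Nessim;
K\"ahler identity on Levi flat manifolds and application to the embedding.
\textit{Nagoya Math. J.} \textbf{158} (2000), 87--93.

\bibitem{OC} Ortega-Cerd\`a, Joaquim;
Multipliers and weighted $\overline\partial$ estimates.
\textit{Rev. Mat. Iberoamericana} \textbf{18} (2002), no. 2, 355--377.

\bibitem{Tian} Tian, Gang;
On a set of polarized K\"ahler metrics on algebraic manifolds.
\textit{J. Differential Geom.} \textbf{32} (1990), no. 1, 99--130.

\end{thebibliography}
\end{document}
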